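\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\qm}{\hat{q}_{\mathrm{mre}}}

\begin{document}

\begin{center}
{\bf On Bayesian dominance for predictive densities with additional information: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\sc Summary}
\end{center}
{\small
We revisit the Kullback-Leibler prediction of $Y_1\sim N_p(\theta_1,\sigma_Y^2I_p)$ from $X_i\sim N_p(\theta_i,\sigma_i^2I_p)$, $i=1,2$, when $\theta_1-\theta_2$ is known to lie in a set $A$. Marchand and Sadeghkhani (2018) showed, for $p=1$ and $A=[0,\infty)$ or $[-m,m]$, that the Bayes predictive density for the truncated uniform prior dominates the minimum risk equivariant density. We prove both results, with their cases of equality, by one short argument in which neither predictive density is computed. It rests on the fact that observing $Y_1$ changes the distribution of the posterior probability of $A$ exactly as would a dilation of $A$ about the true value of $\theta_1-\theta_2$. The argument applies to every $p$ and every convex $A$ with non-empty interior, which answers a question of these authors for such sets. Their result on misspecified variances follows in the same generality.}

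\section{Introduction}

\subsection{Problem and model}

Let
\begin{equation}\label{model}
X_1\sim N_p(\theta_1,\sigma_1^2I_p),\qquad X_2\sim N_p(\theta_2,\sigma_2^2I_p),\qquad Y_1\sim N_p(\theta_1,\sigma_Y^2I_p)
\end{equation}
be independent, with known positive variances. We observe $X=(X_1,X_2)$ and wish to estimate the density of $Y_1$. The parameter $\theta=(\theta_1,\theta_2)$ is known to satisfy
\[
\delta=\theta_1-\theta_2\in A,
\]
where $A\subset\mathbb{R}^p$ has positive Lebesgue measure. Point estimation under constraints of this kind is surveyed by Marchand and Strawderman (2004). We write $p_\theta$, $q_{\theta_1}$ and $\phi$ for the densities of $X$, $Y_1$ and $N_p(0,I_p)$.

\subsection{Predictive density estimation}

The Kullback-Leibler risk of a predictive density $\hat q(\cdot\,;X)$ is
\[
R_{KL}(\theta,\hat q)=\mathbb{E}_\theta\log\frac{q_{\theta_1}(Y_1)}{\hat q(Y_1;X)}\,.
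\]
Bayes predictive densities are posterior averages of $q_{\theta_1}$ (Aitchison, 1975). For the uniform prior $\mathbb{I}_A(\theta_1-\theta_2)$, this means
\begin{equation}\label{bayes}
\hat q_A(y_1;x)=\frac{\int_{\{\delta\in A\}}q_{\theta_1}(y_1)\,p_\theta(x)\,d\theta}{\int_{\{\delta\in A\}}p_\theta(x)\,d\theta}\,.
\end{equation}
The choice $A=\mathbb{R}^p$ gives the minimum risk equivariant density $\qm$, whose risk is finite and constant. We study the sign of
\begin{equation}\label{Delta}
\Delta(\theta)=R_{KL}(\theta,\qm)-R_{KL}(\theta,\hat q_A)=\mathbb{E}_\theta\log\frac{\hat q_A(Y_1;X)}{\qm(Y_1;X)}\,.
\end{equation}

For $p=1$, Marchand and Sadeghkhani (2018) obtained the following results.\footnote{All references to the contents of their paper are to the arXiv version of September 2017.}
\begin{enumerate}
\item[{\bf (I)}] If $A=[0,\infty)$, then $\Delta(\theta)\geq0$ on the parameter space, with equality iff $\theta_1=\theta_2$ (their Theorem 4.1).
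\item[{\bf (II)}] If $A=[-m,m]$, then $\Delta(\theta)>0$ on the parameter space (their Theorem 4.2).
\item[{\bf (III)}] The dominance in {\bf (I)} survives certain misspecifications of the variances (their Theorem 4.3).
\end{enumerate}
They first compute $\hat q_A$ and its normalizing constant. Then, separately for each of the two sets, they express $\hat q_A$ as a skew-normal type density and find the distributions of the arguments of the normal c.d.f.'s which appear in it. In their concluding section, they note that rectangular constraints can be handled coordinate by coordinate, and they ask for a general dominance result.

For a single population whose mean lies in a convex set, dominance is due to Fourdrinier et al.\ (2011). That result is the predictive counterpart of Hartigan's (2004) theorem for squared error loss. The two losses are linked by an identity of George, Liang and Xu (2006, Lemma 3), which is derived from the heat equation and Stein's identity.

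\subsection{Description of main findings}

Subsection 2.1 proves {\bf (I)} and {\bf (II)} directly from definition (\ref{bayes}), for all $p$ and all convex $A$ with non-empty interior. The proof uses Bayes' rule, the posterior distribution of a normal mean under a flat prior, and the fact that a convex set grows when dilated about one of its points. Subsection 2.2 proves {\bf (III)} in the same generality, and Section 3 contains examples.

Two of the ingredients come from earlier work. Identity (\ref{ratio}) below is the marginal ratio formula of George, Liang and Xu (2006, Lemma 2), written with posterior probabilities; Marchand and Sadeghkhani obtain an explicit form of it for model (\ref{model}). The latter authors also finish their proofs by expressing two expectations through one standard normal variable and comparing endpoints, which is the univariate case of our set inclusion. The simplification consists in viewing the two terms of (\ref{ratio}) as \emph{the same posterior probability at two noise levels}. This makes their Lemmas 2.1 and 2.2, the skew-normal representations and the division into cases unnecessary. Nor do we differentiate or integrate by parts, as is done in the approach through squared error loss.

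\section{Bayesian dominance results}

\subsection{Kullback-Leibler loss}

\begin{theorem}\label{main}
In model (\ref{model}), let $A\subset\mathbb{R}^p$ be convex with non-empty interior, and let $\delta\in A$. Then $\Delta(\theta)\geq0$. Moreover:
\begin{enumerate}
\item[{\bf (a)}] for $p=1$ and $A=[0,\infty)$, equality holds iff $\theta_1=\theta_2$;
\item[{\bf (b)}] for bounded $A$, and in particular for $p=1$ and $A=[-m,m]$, the inequality is strict.
\end{enumerate}
\end{theorem}

\noindent{\bf Proof.} Let $\Pi$ denote the posterior distribution of $\delta$ under the flat prior on $\mathbb{R}^{2p}$. Dividing (\ref{bayes}) by the same expression with $\mathbb{R}^p$ in place of $A$ gives
\begin{equation}\label{ratio}
\frac{\hat q_A(Y_1;X)}{\qm(Y_1;X)}=\frac{\Pi(A\,|\,X,Y_1)}{\Pi(A\,|\,X)}\,.
\end{equation}

Whether the data are $X$ or $(X,Y_1)$, the observations with mean $\theta_1$ have a sufficient statistic $W\sim N_p(\theta_1,\tau^2I_p)$. It is $X_1$ in the first case. In the second, it is the precision-weighted mean of $X_1$ and $Y_1$, whose variance is smaller. The likelihood is proportional to $\phi(\frac{\theta_1-W}{\tau})\,\phi(\frac{\theta_2-X_2}{\sigma_2})$, so that $\Pi$ is $N_p(W-X_2,s^2I_p)$ with $s^2=\tau^2+\sigma_2^2$. Under the true $\theta$, we have $W-X_2=\delta+sZ$ with $Z\sim N_p(0,I_p)$, and therefore
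\begin{equation}\label{post}
\Pi(A\,|\,\mathrm{data})=\int_{(A-\delta)/s}\phi(t-Z)\,dt\,.
\end{equation}
The logarithm of (\ref{post}) is integrable: since $\|t-Z\|^2/2\leq\|t\|^2+\|Z\|^2$, this probability is at least a positive constant times $e^{-\|Z\|^2}$.

Let $s_0>s_1$ be the values of $s$ for $X$ and for $(X,Y_1)$, and set $B_i=(A-\delta)/s_i$. By (\ref{Delta}), (\ref{ratio}) and (\ref{post}),
\begin{equation}\label{key}
\Delta(\theta)=\mathbb{E}\log\int_{B_1}\phi(t-Z)\,dt\;-\;\mathbb{E}\log\int_{B_0}\phi(t-Z)\,dt\,.
\end{equation}
As $A-\delta$ is convex and contains $0$, we have $B_0\subset B_1$. Hence $\Delta(\theta)\geq0$, with equality iff $B_1\setminus B_0$ has Lebesgue measure zero. This measure equals $\delta\,(s_1^{-1}-s_0^{-1})$ in case {\bf (a)}, and $\mathrm{vol}(A)\,(s_1^{-p}-s_0^{-p})>0$ in case {\bf (b)}. \qed

\bigskip
This establishes {\bf (I)} and {\bf (II)}. For other convex sets, the cases of equality are as follows.

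\begin{corollary}\label{cone}
In Theorem \ref{main}, $\Delta(\theta)=0$ iff the closure $\bar A$ is a cone with vertex $\delta$. In particular, $\hat q_A$ dominates $\qm$ whenever $A\neq\mathbb{R}^p$, with $\Delta(\theta)>0$ for every $\delta$ in the interior of $A$.
\end{corollary}

\noindent{\bf Proof.} Set $C=\bar A-\delta$ and $\lambda=s_0/s_1>1$, so that $C\subset\lambda C$. The boundary of a convex set is null, so $\Delta(\theta)=0$ iff $\lambda C\setminus C$ is null. Since $C$ is closed and $\lambda C$ is the closure of its interior, this difference is either empty or contains a ball. Equality thus amounts to $\lambda C=C$. This holds if $C$ is a cone. Conversely, it gives $\lambda^kC=C$ for all $k\geq1$, and then $C$ is a cone because $tC\subset C$ for $0\leq t\leq1$.

Finally, a convex $A\neq\mathbb{R}^p$ lies in a half-space. For interior $\delta$, the set $C$ is then a neighbourhood of $0$ other than $\mathbb{R}^p$, and cannot be a cone. \qed

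\subsection{Misspecified variances}

Suppose now that $\hat q_A$ and $\qm$ are still built from the variances in (\ref{model}), but that risks are evaluated with true covariance matrices $a_1^2\sigma_1^2I_p$, $a_2^2\sigma_2^2I_p$ and $a_Y^2\sigma_Y^2I_p$, where $a_1,a_2,a_Y>0$. With $\beta=\sigma_1^2/(\sigma_1^2+\sigma_Y^2)$, define $b_0,b_1>0$ by
\[
b_0^2=\frac{a_1^2\sigma_1^2+a_2^2\sigma_2^2}{\sigma_1^2+\sigma_2^2}\,,\qquad
b_1^2=\frac{(1-\beta)^2a_1^2\sigma_1^2+\beta^2a_Y^2\sigma_Y^2+a_2^2\sigma_2^2}{\beta\sigma_Y^2+\sigma_2^2}\,.
\]
These are the ratios of the true to the nominal variance of $W-X_2$, for $W=X_1$ and for $W=(1-\beta)X_1+\beta Y_1$ respectively. Result {\bf (III)} is the case $p=1$, $A=[0,\infty)$ of the next theorem.

\begin{theorem}\label{robust}
Let $A\neq\mathbb{R}^p$ be convex with non-empty interior. If $b_1\leq b_0$, then $\hat q_A$ dominates $\qm$ under the true variances. This condition is met when {\bf (i)} $a_Y^2\leq a_1^2=a_2^2$, which includes $a_1^2=a_2^2=a_Y^2$, and when {\bf (ii)} $\sigma_1^2=\sigma_2^2=\sigma_Y^2$ and $a_2^2+a_Y^2\leq2a_1^2$.
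\end{theorem}

\noindent{\bf Proof.} The only change in deriving (\ref{key}) is that $W-X_2=\delta+s_ib_iZ$. Thus $\Delta(\theta)=F_1(b_1)-F_0(b_0)$, where
\[
F_i(b)=\mathbb{E}\log\int_{B_i}\phi(t-bZ)\,dt
\]
is finite for all $b\in\mathbb{R}$ by the same bound as before. A convolution of log-concave functions is log-concave (Pr\'ekopa, 1973), so $z\mapsto\int_{B_0}\phi(t-z)\,dt$ is log-concave. (For a half-line, this is just the log-concavity of the normal c.d.f.) Hence $F_0$ is concave. It is also even, and so is nonincreasing on $[0,\infty)$. Together with $B_0\subset B_1$, this gives
\[
F_1(b_1)\geq F_0(b_1)\geq F_0(b_0).
\]
The first inequality is strict for interior $\delta$, where $B_1\setminus B_0$ has positive measure by the proof of Corollary \ref{cone}.

For {\bf (i)}, note that $b_0^2=a_1^2$, while $b_1^2$ is a weighted average of $a_1^2$, $a_2^2$ and $a_Y^2$. For {\bf (ii)}, we have $6(b_0^2-b_1^2)=2a_1^2-a_2^2-a_Y^2$. \qed

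\section{Examples and further comments}

\begin{example} (Spherical and order constraints)
For $\|\theta_1-\theta_2\|\leq m$ with $m>0$, Theorem \ref{main} shows that $\hat q_A$ has strictly smaller risk than $\qm$ throughout the parameter space, in any dimension. When $p\geq2$, this case cannot be reduced to {\bf (I)} or {\bf (II)} coordinate by coordinate. For $A=[0,\infty)^p$, Corollary \ref{cone} gives a strict improvement except at $\theta_1=\theta_2$. For $A=\{\delta:\delta_1\leq\cdots\leq\delta_p\}$, the improvement is strict unless all coordinates of $\delta$ are equal.
\end{example}

\begin{example} (The role of convexity)
Identity (\ref{key}) holds for every $A$ of positive measure, and the inclusion $B_0\subset B_1$ requires only that $A$ be star-shaped about $\delta$. Some such condition is needed. Take $p=1$, $A=\{t:|t|\geq m\}$ and $\delta=m>0$. Then $B_i$ is the complement of $(-2m/s_i,0)$, so the inclusion is reversed and $\Delta(\theta)<0$.
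\end{example}

\begin{remark}
If $X_2$ and $\theta_2$ are deleted and $\delta=\theta_1$, the proof of Theorem \ref{main} applies with $s=\tau$. It then yields the one-population dominance theorem of Fourdrinier et al.\ (2011) without passing through point estimation. Conversely, once (\ref{key}) is available, the inequality $\Delta(\theta)\geq0$ could be deduced from their theorem. The inclusion $B_0\subset B_1$ makes this unnecessary.
\end{remark}

\section{Concluding remarks}

By (\ref{key}), the Kullback-Leibler gain from truncating the uniform prior to $A$ compares the Gaussian measures of two dilates of $A-\delta$. Dominance, the cases of equality and the robustness to misspecified variances all follow from this comparison. The argument depends on the logarithm in the loss, which separates the two terms of (\ref{ratio}), and on the two posterior distributions of $\delta$ differing only in location and scale. We make no claim here for other $\alpha$-divergence losses or for unknown variances.

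\section*{References}

\begin{description}
\item Aitchison, J. (1975). Goodness of prediction fit. {\em Biometrika}, {\bf 62}, 547--554.

\item Fourdrinier, D., Marchand, \'E., Righi, A. and Strawderman, W.E. (2011). On improved predictive density estimation with parametric constraints. {\em Electronic Journal of Statistics}, {\bf 5}, 172--191.

\item George, E.I., Liang, F. and Xu, X. (2006). Improved minimax predictive densities under Kullback-Leibler loss. {\em Annals of Statistics}, {\bf 34}, 78--91.

\item Hartigan, J.A. (2004). Uniform priors on convex sets improve risk. {\em Statistics \& Probability Letters}, {\bf 67}, 285--288.

\item Marchand, \'E. and Sadeghkhani, A. (2018). On predictive density estimation with additional information. {\em Electronic Journal of Statistics}, {\bf 12}, 4209--4238. arXiv:1709.07778.

\item Marchand, \'E. and Strawderman, W.E. (2004). Estimation in restricted parameter spaces: a review. In {\em A Festschrift for Herman Rubin}, IMS Lecture Notes--Monograph Series, {\bf 45}, 21--44.

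\item Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. {\em Acta Scientiarum Mathematicarum (Szeged)}, {\bf 34}, 335--343.
\end{description}

\end{document}
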